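\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Classical feedback for unital qubit channels\\ with a dominant axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an explicit family of unital qubit channels, the Holevo capacity is shown
to remain the ultimate classical capacity when the receiver has unlimited
classical feedback and both parties have quantum memory. The family contains
an open set of channels that are not entanglement breaking, and it includes
strongly biased Pauli noise. For the other unital qubit channels we obtain
only an upper bound, and the depolarizing channel remains open. The proof
controls the entanglement stored between channel uses by a new potential,
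whose growth is bounded through an operator inequality.
\end{abstract}

\section{Introduction and statement of results}

King \cite{King} proved that the Holevo capacity $\chi^*$ is additive for a
unital qubit channel $\Phi$ with any partner. Hence entangled codewords cannot
raise the rate of classical communication through $\Phi$ above
$\chi^*(\Phi)$. Additivity is false in general \cite{Ha}, but it has recently
been extended to all qubit channels \cite{Wu}, to channels with a qubit output
\cite{AF}, and to channels with a qubit input \cite{ZW}.

All of these theorems concern inputs that are prepared in advance. Here the
receiver may also talk back. He can measure part of his memory and report the
result, and the sender can use it in preparing her next input. The parties can
then build up entanglement in some rounds and spend it in others. For some
channels this increases the capacity by an arbitrarily large amount
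\cite{SS}. Additivity gives no control over such protocols. We will show that
King's capacity formula survives them when one axis of the channel is
sufficiently less noisy than the other two.

\medskip
All spaces are finite dimensional and logarithms are natural. A {\it feedback
protocol} sends a uniformly distributed message $M\in\{1,\dots,L\}$ through $n$
uses of $\Phi$. Before each use the receiver applies an arbitrary instrument
to his memory and announces the outcome. The sender then applies a channel to
her memory, depending on $M$ and on all the announcements, which produces her
new memory and the next input qubit. At the end the receiver guesses $M$, with
error probability $\epsilon$. The memories may start in a pure state,
independent of $M$, with entanglement entropy $E_0$. The capacity
$C_{\rm fb}(\Phi)$ is the supremum of the rates $n^{-1}\log L$ attainable with
$E_0=0$ and $\epsilon\to0$. The Holevo--Schumacher--Westmoreland theorem gives
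$C_{\rm fb}\ge\chi^*$.

Up to unitaries at the input and output, a unital qubit channel has the
standard form \cite{KR,King}
\[
\Phi(\sigma_j)=\lambda_j\sigma_j,\qquad
\lambda:=\lambda_3\ge\max(|\lambda_1|,|\lambda_2|),
\]
where $\sigma_j$ are the Pauli matrices. We identify $\Phi$ with
$(\lambda_1,\lambda_2,\lambda)$. The case $\lambda=0$ is trivial, and for
$\lambda=1$ the bound of \cite{DQSW} gives $C_{\rm fb}=\chi^*=\log2$. So we
assume $0<\lambda<1$. Put
\[
a=\frac{1+\lambda}2,\qquad b=\frac{1-\lambda}2,\qquad h=-a\log a-b\log b .
\]
Then $\chi^*(\Phi)=\log 2-h$. Define also
\begin{equation}\label{rs}
r_1=\frac{\lambda_1-\lambda\lambda_2}{1-\lambda^2},\qquad
r_2=\frac{\lambda_2-\lambda\lambda_1}{1-\lambda^2},\qquad
s=1-|r_1|-|r_2| .
\end{equation}
At fixed $\lambda$, complete positivity is the condition $s\ge0$, which
describes a rectangle in the $(\lambda_1,\lambda_2)$ plane. Finally let
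\begin{equation}\label{eta}
\eta=\frac{2\lambda^2}{1+\lambda^2},\qquad \theta=1-\sqrt{1-\eta},
\end{equation}
and let $\delta=\min(\delta_1,\delta_2)$, where
\[
\delta_1=\Big(\max_{j=1,2}|\lambda_jr_j|-\frac{s\eta}2\Big)_+,\qquad
\delta_2=\Big(\sqrt{1-\lambda^2}\,\max_{j=1,2}|r_j|-\frac{s\theta}2\Big)_+ .
\]

\begin{thm}\label{thm1}
Let $\Phi$ be a unital qubit channel in standard form, with $0<\lambda<1$.
Every feedback protocol satisfies
\begin{equation}\label{main}
(1-\epsilon)\log L\le n\chi^*(\Phi)+\frac{n\delta+E_0}{1+s}+\log2 .
\end{equation}
In particular,
\[
C_{\rm fb}(\Phi)=\chi^*(\Phi)
\]
whenever at least one of the following conditions holds:
\begin{align}
2\max_{j=1,2}|\lambda_jr_j|&\le s\eta, \label{c1}\\
2\sqrt{1-\lambda^2}\,\max_{j=1,2}|r_j|&\le s\theta . \label{c2}
\end{align}
\end{thm}

\noindent{\it Remark 1}. The channel is entanglement breaking exactly when
$|\lambda_1|+|\lambda_2|+\lambda\le1$ \cite{Ru}. Both conditions reach well
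beyond this set.

For $\lambda_1=\lambda_2=\mu\ge0$, condition (\ref{c1}) reads
$\mu^2+\eta\mu\le a\eta$. It holds strictly at the entanglement breaking
threshold $\mu=b$ if $b^2<\lambda\eta$, which is the case for every
$\lambda\ge2/5$. So the theorem covers an open set of channels that are not
entanglement breaking. One example is $(3/8,3/8,1/2)$.

Condition (\ref{c2}) is suited to rare bit flips. Since
$\theta\ge1-\sqrt{1-\lambda^2}$, it holds whenever $s\ge2\sqrt{1-\lambda^2}$.
Thus the covered region fills up the rectangle as $\lambda\to1$. If
$\lambda_1=\lambda_2$, then $s\ge\sqrt{1-\lambda^2}$ is enough. In terms of the
probabilities of the Pauli errors, this gives $C_{\rm fb}=\chi^*$ whenever
\[
q_X=q_Y,\qquad \sqrt{q_X+q_Y}\le q_Z\le q_I ,
\]
because then $b=q_X+q_Y$ and $s=2q_Z/a\ge2\sqrt{ab}$.

\medskip
\noindent{\it Remark 2}. Bowen and Nagarajan \cite{BN} proved
$C_{\rm fb}=\chi^*$ for entanglement breaking channels. General upper bounds
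were given by Ding, Quek, Shor and Wilde \cite{DQSW} and by Ding et al.\
\cite{DK}. As far as we know, $C_{\rm fb}$ had not been determined for any
unital qubit channel with $\lambda<1$ that is not entanglement breaking.

The closest work is that of Wilde \cite{W}. Using the entanglement of
formation $E_F$ as a potential, he determines $C_{\rm fb}$ for flagged mixtures
of noiseless and entanglement breaking channels. He also proves
$C_{\rm fb}\le U_F$, where $U_F$ maximizes the Holevo quantity of an ensemble
plus the average $E_F$ left after sending purifications of its members.

This bound is strictly larger than $\chi^*$ for every channel in our setting
that is not entanglement breaking. To see this, use the equiprobable inputs
$\diag(1-t,t)$ and $\diag(t,1-t)$. The Holevo quantity is $\chi^*-O(t)$. By
\cite{Ko,Wo}, the $E_F$ term is asymptotic to $c^2t\log(1/t)$ as $t\to0$, where
$c>0$ is the concurrence of the Choi state. The potential introduced below
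removes this logarithm.

\medskip
\noindent{\it Remark 3}. Theorem \ref{thm1} does not settle the feedback
problem for all unital qubit channels. In particular $\delta>0$ for the
depolarizing channel, so the question asked about that channel in \cite{DK}
stays open. There the bound of \cite{W} can be much better than (\ref{main}).
We also make no claim about a strong converse.

\medskip
As in \cite{DQSW,W}, the proof follows a potential through the protocol. Our
potential involves the sender $A$ and the environment $E$, and makes no
reference to the receiver. For a state $\rho$ on $A\otimes E$ let
\begin{equation}\label{P}
P(A|E)_\rho=\inf_{\tau}\ \Tr\rho\,\big(\log\tau_E-\log\tau\big).
\end{equation}
The infimum runs over positive definite operators $\tau$ that are separable
between $A$ and $E$, and $\tau_E=\Tr_A\tau$. Identity factors are omitted
throughout. If $\tau$ were required to be classical on $E$, the infimum would
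be the entanglement of formation between $A$ and a purifying system \cite{KW}.

The main tool is an operator inequality. In its statement $Q$ and $C$ are the
input and output of the channel, $F$ is a new piece of environment, and $B$ is
the receiver's memory. Let $w_j>0$ be finitely many weights with sum one, and
let $V_j:Q\to C\otimes F$ be isometries of the form
\begin{equation}\label{V}
V_j\,q_{ji}=c_{ji}\otimes f_{ji}.
\end{equation}
Here $(q_{ji})_i$ and $(c_{ji})_i$ are orthonormal bases and the $f_{ji}$ are
unit vectors. Let
\begin{equation}\label{tau}
\tau=\sum_\ell\psi_\ell\psi_\ell^*\otimes m_\ell>0,
\end{equation}
with unit vectors $\psi_\ell\in A\otimes Q$ and operators $m_\ell\ge0$ on $E$.
Choose numbers $k_{ji\ell},d_{ji\ell}\ge0$ and unit vectors
$\alpha_{ji\ell}\in A$ such that
\begin{equation}\label{kd}
\langle q_{ji}|\psi_\ell\rangle=\sqrt{k_{ji\ell}\,d_{ji\ell}}\;\alpha_{ji\ell},
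\end{equation}
and define operators on $A\otimes F\otimes E$ by
\begin{equation}\label{tauj}
\tau_j=\sum_{i,\ell}k_{ji\ell}\;\alpha_{ji\ell}\alpha_{ji\ell}^*
\otimes f_{ji}f_{ji}^*\otimes m_\ell .
\end{equation}

\begin{thm}\label{thm2}
Suppose that every $\tau_j$ is positive definite. Let $X_j>0$ on $C\otimes B$
and $Y>0$ on $B$ satisfy
\begin{equation}\label{hyp}
\sum_{j,i}w_j\,d_{ji\ell}\,\langle c_{ji}|X_j|c_{ji}\rangle\le Y
\qquad\mbox{for every }\ell .
\end{equation}
Then, on $A\otimes Q\otimes B\otimes E$,
\begin{equation}\label{op}
\sum_jw_j\,V_j^*\big(\log X_j-\log\tau_j\big)V_j\le\log Y-\log\tau .
\end{equation}
\end{thm}

We will apply this to a decomposition of $\Phi$ that uses two corners of the
rectangle and its centre. The use of the corners, which are phase-damping
channels, comes from \cite{King}. For $j=1,2$ let $w_j=|r_j|$, and let $U_j=I$
if $r_j\ge0$ and $U_j=\sigma_3$ otherwise. Let $w_0=s$. With $F={\mathbb C}^2$
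define
\begin{equation}\label{branches}
V_j=\sqrt a\,U_j\otimes|0\rangle+\sqrt b\,U_j\sigma_j\otimes|1\rangle
\quad(j=1,2),\qquad V_0|z\rangle=|z\rangle\otimes|z\rangle .
\end{equation}
Tracing out $F$ from $V_1$ and $V_2$ gives the channels
$\Phi_1=(\pm1,\pm\lambda,\lambda)$ and $\Phi_2=(\pm\lambda,\pm1,\lambda)$, with
the signs of $r_1$ and $r_2$ respectively. Tracing out $F$ from $V_0$ and then
applying $\sigma_1$ with probability $b$ gives $\Phi_0=(0,0,\lambda)$. By
(\ref{rs}) we have $\lambda_1=r_1+\lambda r_2$ and $\lambda_2=\lambda r_1+r_2$,
so
\begin{equation}\label{dec}
\Phi=w_0\Phi_0+w_1\Phi_1+w_2\Phi_2 .
\end{equation}
Terms of weight zero are dropped.

The last theorem says that the potential grows only when the conditional
entropy of the output exceeds $h$, and that it must fall when this entropy is
below $h$, up to the error $\delta$.

\begin{thm}\label{thm3}
Let $\Phi$ be as in Theorem \ref{thm1}, with $s>0$. Let $\rho$ be any state on
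$A\otimes Q\otimes B\otimes E$. Put $\rho_j=V_j\rho V_j^*$ and
$\omega=(\Phi\otimes I)(\rho_{QB})$. Then
\begin{equation}\label{step}
\sum_jw_j\,P(A|FE)_{\rho_j}\le P(AQ|E)_\rho
+(1+s)\big[S(C|B)_\omega-h\big]+\delta ,
\end{equation}
where $S(C|B)_\omega=S(\omega)-S(\rho_B)$.
\end{thm}

\section{Proof of Theorem \ref{thm1}}

We take Theorem \ref{thm3} for granted in this section. It is enough to treat
$s>0$. Indeed, if $s=0$ we can replace $\Phi$ by $(1-t)\Phi+t\Phi_0$ and let
$t\to0$, since both sides of (\ref{main}) are continuous in $t$ for a fixed
protocol.

We need four properties of the potential.
\begin{itemize}
\item[(i)] $P(A|E)\ge0$. A separable $\tau$ satisfies $\tau\le I\otimes\tau_E$,
and the logarithm is operator monotone. This argument is from \cite{PVP}.
\item[(ii)] $P(A|E)_\rho$ is concave in $\rho$, being an infimum of linear
functions.
\item[(iii)] $P$ does not increase under an isometry $W:A\to A'$. Given $\tau$,
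use the separable operator $W\tau W^*+t(I-WW^*)\otimes\tau_E$ and let $t\to0$.
\item[(iv)] If $E$ is trivial then $P(A|E)_\rho=S(\rho_A)$.
\end{itemize}

Fix a protocol. We may assume that the sender's operations are isometries,
since she can keep their environments. We may also assume that the receiver
keeps the list of his announcements. Let $R_t$ be his whole system just before
use $t$, consisting of this list and his quantum memory. Let $C_t$ be the
output of that use, and let $R_{n+1}=C_nR_n$. Then $I(M:R_1)=0$, and data
processing gives
\[
I(M:R_{t+1})-I(M:R_t)\le S(C_t|R_t)-S(C_t|R_tM)\le\log2-S(C_t|R_tM).
\]
Summing over $t$,
\begin{equation}\label{info}
I(M:R_{n+1})\le n\log2-\sum_{t=1}^nS(C_t|R_tM).
\end{equation}

Now implement each use of $\Phi$ by (\ref{dec}). An index $j$ is drawn with
probability $w_j$ and $V_j$ is applied. If $j=0$, the output is then flipped
with probability $b$. The system $F$ is added to the environment $E$, which is
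initially trivial. The indices and flips are hidden from both parties, so the
protocol is unchanged.

By a {\it history} we mean the message together with all the announcements,
indices and flips so far. Given the history just before use $t$, there is a
conditional state $\rho$ on $A\otimes Q\otimes B\otimes E$. Let $\Pi_t$ and
$S_t$ be the averages over histories of $P(AQ|E)_\rho$ and $S(C|B)_\omega$.
Concavity of the conditional entropy gives
\begin{equation}\label{cond}
S(C_t|R_tM)\ge S_t .
\end{equation}

We follow the potential through one round. The flip does not affect the state
of $AFE$. So by Theorem \ref{thm3}, the average potential after use $t$ is at
most $\Pi_t+(1+s)(S_t-h)+\delta$. The receiver's next instrument decomposes
the state of the sender and the environment into a mixture of conditional
states. By (ii) this cannot increase the average potential, and by (iii)
neither can the sender's next isometry. The same reasoning and (iv) give
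$\Pi_1\le E_0$. Applying (i) after the last use, we find
\[
0\le E_0+(1+s)\sum_{t=1}^n(S_t-h)+n\delta .
\]
Together with (\ref{info}) and (\ref{cond}), this yields
\[
I(M:R_{n+1})\le n(\log2-h)+\frac{n\delta+E_0}{1+s}.
\]
Fano's inequality now proves (\ref{main}). Either of (\ref{c1}) and (\ref{c2})
makes $\delta=0$, and then $C_{\rm fb}\le\chi^*$.

\section{Proof of Theorem \ref{thm3}}

This section uses Theorem \ref{thm2}, which is proved in the next one. Restrict
$B$ to the support of $\rho_B$. Let $\omega_0=(\Phi_0\otimes I)(\rho_{QB})$, and
for $z=0,1$ define operators on $B$ by
\[
\rho^z=\langle z|\rho_{QB}|z\rangle,\qquad
T_z=\eta\rho^z+(1-\eta)\rho_B .
\]
We have $T_z>0$ and $\omega\ge s\omega_0\ge sb\,I\otimes\rho_B>0$. In
Theorem \ref{thm2} we will take
\begin{equation}\label{X}
X_1=X_2=\omega,\qquad X_0=\sum_z|z\rangle\langle z|\otimes T_z .
\end{equation}
The next lemma estimates the contribution of these operators to (\ref{op}).

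\begin{lemma}\label{lemma4}
With the choice (\ref{X}),
\begin{equation}\label{cost}
-\sum_jw_j\Tr\rho_j\log X_j-S(\rho_B)-(1-s)h
\le(1+s)\big[S(C|B)_\omega-h\big].
\end{equation}
\end{lemma}

We first deduce Theorem \ref{thm3} from the lemma. Fix a separable $\tau>0$,
written as in (\ref{tau}), so that $\tau_E=\sum_\ell m_\ell$. The isometries
(\ref{branches}) have the form (\ref{V}). For $j=1,2$, the vectors $q_{j\pm}$
are the eigenvectors of $\sigma_j$, and
\[
c_{j\pm}=U_jq_{j\pm},\qquad f_{j\pm}=\sqrt a\,|0\rangle\pm\sqrt b\,|1\rangle .
\]
For $j=0$ we have $q_{0z}=c_{0z}=f_{0z}=|z\rangle$.

Let $x=(x_1,x_2,x_3)$ be the Bloch vector of $\Tr_A\psi_\ell\psi_\ell^*$, and
put $p_0=(1+x_3)/2$ and $p_1=(1-x_3)/2$. We suppress the index $\ell$ on these
quantities and on $k$ and $d$. Equation (\ref{kd}) can be satisfied exactly
when
\[
k_{j\pm}d_{j\pm}=\frac{1\pm x_j}2\quad(j=1,2),\qquad k_{0z}d_{0z}=p_z .
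\]
We will make two choices of $k$ and $d$, leading to $\delta_1$ and $\delta_2$.
In both of them $d\le2$, so
\[
\tau_j\ge\frac12\sum_i\langle q_{ji}|\tau|q_{ji}\rangle\otimes f_{ji}f_{ji}^*>0 .
\]
Each $\tau_j$ is separable between $A$ and $FE$, and is therefore admissible in
(\ref{P}). Write $G_j=\Tr_A\tau_j$.

We claim that each choice gives numbers $u,v\ge0$ such that (\ref{hyp}) holds
with $Y=(1+u)\rho_B$, and
\begin{equation}\label{env}
\sum_jw_j\,V_j^*(\log G_j)V_j\le\log\tau_E-(1-s)h+v .
\end{equation}
The first choice gives $(u,v)=(\delta_1,0)$ and the second gives
$(u,v)=(0,\delta_2)$.

The claim implies the theorem. Add (\ref{op}) and (\ref{env}), take the
expectation in $\rho$, and use (\ref{cost}) and $\log(1+u)\le u$. The result is
\begin{multline*}
\sum_jw_j\Tr\rho_j\big(\log G_j-\log\tau_j\big)\\
\le\Tr\rho\,\big(\log\tau_E-\log\tau\big)
+(1+s)\big[S(C|B)_\omega-h\big]+u+v .
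\end{multline*}
The left side is at least $\sum_jw_jP(A|FE)_{\rho_j}$. Taking the infimum over
$\tau$ and the better of the two choices gives (\ref{step}).

To prove the claim we use two elementary facts. First, for $\kappa\ge0$, real
$\nu_1,\nu_2$ and $|x|\le1$,
\begin{equation}\label{two}
-\kappa(I-x_3\sigma_3)+\nu_1x_1\sigma_1+\nu_2x_2\sigma_2
\le\big(\max_j|\nu_j|-\kappa\big)_+I .
\end{equation}
This holds because the traceless part has norm at most
$\max(\kappa,|\nu_1|,|\nu_2|)$. Note that $I-x_3\sigma_3=2\diag(p_1,p_0)$.
Second, let $g=\diag(a,b)$ on $F$. Then for $j=1,2$,
\begin{equation}\label{g}
V_j^*(\log g)V_j=-hI,\qquad
V_j^*\,|0\rangle\langle1|_F\,V_j=\sqrt{ab}\,\sigma_j .
\end{equation}

\medskip
\noindent{\it First choice}. Take
\[
k_{j\pm}=\tfrac12,\quad d_{j\pm}=1\pm x_j\quad(j=1,2),\qquad
k_{0z}=1,\quad d_{0z}=p_z .
\]
Then $G_1=G_2=g\otimes\tau_E$ and $G_0=I\otimes\tau_E$. By (\ref{g}),
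inequality (\ref{env}) holds with $v=0$.

For $j=1,2$ we have $w_jU_j\sigma_jU_j^*=r_j\sigma_j$ and
$\Tr_C(\sigma_j\omega)=\lambda_j\Tr_Q(\sigma_j\rho_{QB})$. Hence the left side
of (\ref{hyp}) equals $\Tr_Q(K\rho_{QB})$, where $K$ is the $2\times2$ matrix
\[
K=I-\frac{s\eta}2(I-x_3\sigma_3)
+\lambda_1r_1x_1\sigma_1+\lambda_2r_2x_2\sigma_2 .
\]
By (\ref{two}), $K\le(1+\delta_1)I$. So (\ref{hyp}) holds with
$Y=(1+\delta_1)\rho_B$.

\medskip
\noindent{\it Second choice}. Take
\[
k_{j\pm}=\frac{1\pm x_j}2,\quad d_{j\pm}=1\quad(j=1,2),\qquad
k_{0z}=1-\theta p_{1-z},\quad d_{0z}=\frac{p_z}{k_{0z}} .
\]
Now the left side of (\ref{hyp}) is
\[
(1-s)\rho_B+s\sum_z\big[d_{0z}+(1-\eta)d_{0,1-z}\big]\rho^z .
\]
Since $1-\theta\le k_{0z}\le1$ and $1-\eta=(1-\theta)^2$,
\[
1-d_{0z}=\frac{(1-\theta)p_{1-z}}{k_{0z}}\ge(1-\theta)p_{1-z}
\ge(1-\eta)d_{0,1-z}.
\]
So each square bracket is at most one, and (\ref{hyp}) holds with $Y=\rho_B$.

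For (\ref{env}), put $H_1=H_2=g\otimes\tau_E$ and $H_0=I\otimes\tau_E$. Then
\begin{align*}
G_j-H_j&=\sqrt{ab}\,\sum_\ell x_j\,
\big(|0\rangle\langle1|+|1\rangle\langle0|\big)\otimes m_\ell\qquad(j=1,2),\\
G_0-H_0&=-\theta\sum_\ell\diag(p_1,p_0)\otimes m_\ell .
\end{align*}
The logarithm is operator concave, so it lies below its tangents. With the
formula of \cite{SBT} for its derivative, this says that for $G,H>0$,
\begin{equation}\label{tangent}
\log G\le\log H+\int_{\mathbb R}\beta(t)\,
H^{-(1+it)/2}(G-H)H^{-(1-it)/2}\,dt ,
\end{equation}
where $\beta(t)=\frac\pi2(\cosh\pi t+1)^{-1}$ is a probability density.

Let $m_\ell(t)=\tau_E^{-(1+it)/2}m_\ell\,\tau_E^{-(1-it)/2}$. For each $t$
these operators are positive and sum to $I$. Applying (\ref{tangent}) to the
pairs $(G_j,H_j)$ and using (\ref{g}), we bound the left side of (\ref{env}) by
\[
\log\tau_E-(1-s)h+\int_{\mathbb R}\beta(t)\sum_\ell N_\ell(t)\otimes m_\ell(t)\,dt,
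\]
where
\[
N_\ell(t)=-\frac{s\theta}2(I-x_3\sigma_3)
+2\sqrt{ab}\,\cos\Big(\frac t2\log\frac ab\Big)
\big(w_1x_1\sigma_1+w_2x_2\sigma_2\big).
\]
Since $2\sqrt{ab}=\sqrt{1-\lambda^2}$, inequality (\ref{two}) gives
$N_\ell(t)\le\delta_2I$. This proves (\ref{env}) with $v=\delta_2$, and
completes the proof of the claim.

\bigskip
It remains to prove Lemma \ref{lemma4}. Write
$D(R\|R')=\Tr R(\log R-\log R')$. We use Frenkel's formula \cite{Fr}: for
positive semidefinite matrices $R$ and $R'$,
\begin{equation}\label{frenkel}
D(R\|R')=\Tr(R-R')+\int_{\mathbb R}
\frac{\Tr\big((1-t)R+tR'\big)_-}{|t|\,(t-1)^2}\,dt .
\end{equation}
It reduces relative entropies within a two-dimensional family of matrices to
classical ones (compare \cite{HT}).

In detail, let $R_0,R_1\ge0$. The function
$y\mapsto\Tr\big(R_0-y(R_0+R_1)\big)_+$ is convex. It is affine for $y\le0$ and
vanishes for $y\ge1$. It therefore equals $\int(p-y)_+\,d\nu(p)$ for a positive
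measure $\nu$ on $[0,1]$, of total mass $\Tr(R_0+R_1)$. To a real combination
$R=y_0R_0+y_1R_1$ associate the function $\hat R(p)=y_0p+y_1(1-p)$. By scaling
and changing signs, $\Tr R_\pm=\int\hat R_\pm\,d\nu$. Applying (\ref{frenkel})
both to matrices and to numbers, we obtain
\begin{equation}\label{classical}
D(R\|R')=\int\hat R\,\log\big(\hat R/\hat R'\big)\,d\nu
\end{equation}
for all combinations $R,R'$ with nonnegative coefficients.

Define
\begin{gather*}
\gamma=S(\omega)-S(\rho_B)-h,\qquad \gamma_0=S(\omega_0)-S(\rho_B)-h,\\
\zeta=-\sum_z\Tr\rho^z\log T_z-S(\rho_B).
\end{gather*}
By (\ref{dec}), the states of $CB$ in the branches $j=1,2$ have weighted sum
$\omega-s\omega_0$. Hence the left side of (\ref{cost}) equals
\[
\gamma-s\big[\gamma_0+D(\omega_0\|\omega)\big]+s\zeta .
\]
This is at most $(1+s)\gamma$ provided that
\begin{equation}\label{needed}
D(\omega_0\|\omega)\ge\gamma_0-\gamma\qquad\mbox{and}\qquad\zeta\le2\gamma_0 .
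\end{equation}

For the first inequality, note that
$\omega_0=\frac12(\omega+\sigma_3\omega\sigma_3)$ is a pinching of $\omega$.
Therefore $\gamma_0-\gamma=D(\omega\|\omega_0)$. Neither relative entropy
changes when $\omega$ is replaced by $\sigma_3\omega\sigma_3$. Apply
(\ref{classical}) with $R_0=\omega/2$ and $R_1=\sigma_3\omega\sigma_3/2$, and
average over these two versions. With $y=2p-1$ we get
\begin{align*}
D(\omega_0\|\omega)&=\int\sum_{k\ge1}\frac{y^{2k}}{2k}\,d\nu,&
D(\omega\|\omega_0)&=\int\sum_{k\ge1}\frac{y^{2k}}{2k(2k-1)}\,d\nu .
\end{align*}
The first inequality follows term by term.

For the second, write
\begin{align*}
\zeta&=\sum_z\big[D(\rho^z\|T_z)-D(\rho^z\|\rho_B)\big],\\
\gamma_0&=-\sum_zD(a\rho^z+b\rho^{1-z}\|\rho_B)-h .
\end{align*}
Apply (\ref{classical}) with $R_z=\rho^z$, so that $\nu$ is a probability
measure. Then $2\gamma_0-\zeta=\int\phi\,d\nu$, where
\[
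\phi(p)=2\big[h_2(b+\lambda p)-h\big]
+p\log\big(1-\eta(1-p)\big)+(1-p)\log(1-\eta p)
\]
and $h_2$ is the binary entropy. We have $\phi(0)=\phi(1)=0$, so it suffices to
show that $\phi$ is concave.

Put $m=(1-\eta)/\eta=2ab/\lambda^2$ and $y=p(1-p)$. The second derivative of
$p\log(p+m)$ is $(p+m)^{-1}+m(p+m)^{-2}$, which is at most $2/(p+m)$. Also
$(b+\lambda p)(a-\lambda p)=\lambda^2(y+m/2)$. Hence
\[
\phi''(p)\le-\frac2{y+m/2}+\frac{2(1+2m)}{y+m+m^2}.
\]
The right side is nonpositive exactly when $2my\le m/2$, and this holds because
$y\le1/4$. This proves (\ref{needed}), and with it the lemma.

\section{Proof of Theorem \ref{thm2}}

The plan is to prove an inequality between tensor products and then take
logarithms, as in the proof of weak monotonicity by Lin, Kim and Hsieh
\cite{LKH}. What makes this work here is that the inequality is linear in
$\tau$. It can therefore be checked separately for each term of (\ref{tau}),
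with weights that depend on the term.

Let $V=\bigoplus_j\sqrt{w_j}\,V_j$, which is an isometry from $Q$ into a direct
sum of copies of $C\otimes F$. Fix $\ell$, drop it from the notation, and put
\[
L_j=\sum_ik_{ji}\,\alpha_{ji}\alpha_{ji}^*\otimes f_{ji}f_{ji}^* .
\]
We first show that
\begin{equation}\label{single}
V\big(Y^{-1}\otimes\psi\psi^*\big)V^*\le\bigoplus_jX_j^{-1}\otimes L_j .
\end{equation}

Take a vector $\xi=(\xi_j)$, with $\xi_j\in C\otimes B\otimes A\otimes F$, and
set
\[
\xi_{ji}=\sqrt{k_{ji}}\,\langle\alpha_{ji}\otimes f_{ji}|\xi_j\rangle
\in C\otimes B .
\]
By (\ref{V}) and (\ref{kd}), the quadratic forms of the two sides of
(\ref{single}) at $\xi$ are
\[
\Big\|\sum_{j,i}\sqrt{w_jd_{ji}}\;Y^{-1/2}\langle c_{ji}|\xi_{ji}\rangle\Big\|^2
\qquad\mbox{and}\qquad
\sum_{j,i}\big\|X_j^{-1/2}\xi_{ji}\big\|^2 .
\]
Consider the row operator $Z$ with entries
$\sqrt{w_jd_{ji}}\,Y^{-1/2}\langle c_{ji}|X_j^{1/2}$. Hypothesis (\ref{hyp})
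says that $ZZ^*\le I$. Applying the contraction $Z$ to the column
$(X_j^{-1/2}\xi_{ji})$ proves (\ref{single}).

Now tensor (\ref{single}) with $m_\ell$ and sum over $\ell$. With
$N=\bigoplus_jX_j\otimes\tau_j^{-1}$, this gives
\[
V\big(Y^{-1}\otimes\tau\big)V^*\le N^{-1}.
\]
Equivalently, $N^{1/2}V(Y^{-1}\otimes\tau)^{1/2}$ is a contraction, and so
\[
V^*NV\le Y\otimes\tau^{-1}.
\]
The operator Jensen inequality and the operator monotonicity of the logarithm
now give
\[
V^*(\log N)V\le\log(V^*NV)\le\log Y-\log\tau .
\]
Since $\log N=\bigoplus_j(\log X_j-\log\tau_j)$, this is (\ref{op}).

\begin{thebibliography}{99}

\bibitem{AF} G. Adesso and K. Fang, Entanglement cost of all qubit--qudit
states, arXiv:2612.26557 (2026).

\bibitem{BN} G. Bowen and R. Nagarajan, On feedback and the classical capacity
of a noisy quantum channel, IEEE Trans. Inform. Theory {\bf 51}, 320 (2005).

\bibitem{DK} D. Ding, S. Khatri, Y. Quek, P. W. Shor, X. Wang and M. M. Wilde,
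Bounding the forward classical capacity of bipartite quantum channels,
arXiv:2010.01058 (2020).

\bibitem{DQSW} D. Ding, Y. Quek, P. W. Shor and M. M. Wilde, Entropy bound for
the classical capacity of a quantum channel assisted by classical feedback,
arXiv:1902.02490 (2019).

\bibitem{Fr} P. E. Frenkel, Integral formula for quantum relative entropy
implies data processing inequality, Quantum {\bf 7}, 1102 (2023).

\bibitem{Ha} M. B. Hastings, Superadditivity of communication capacity using
entangled inputs, Nature Phys. {\bf 5}, 255 (2009).

\bibitem{HT} C. Hirche and M. Tomamichel, Quantum R\'enyi and $f$-divergences
from integral representations, Commun. Math. Phys. {\bf 405}, 208 (2024).

\bibitem{King} C. King, Additivity for unital qubit channels, J. Math. Phys.
{\bf 43}, 4641 (2002).

\bibitem{KR} C. King and M. B. Ruskai, Minimal entropy of states emerging from
noisy quantum channels, IEEE Trans. Inform. Theory {\bf 47}, 192 (2001).

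\bibitem{KW} M. Koashi and A. Winter, Monogamy of quantum entanglement and
other correlations, Phys. Rev. A {\bf 69}, 022309 (2004).

\bibitem{Ko} T. Konrad, F. de Melo, M. Tiersch, C. Kasztelan, A. Arag\~ao and
A. Buchleitner, Evolution equation for quantum entanglement, Nature Phys.
{\bf 4}, 99 (2008).

\bibitem{LKH} T.-C. Lin, I. H. Kim and M.-H. Hsieh, A new operator extension of
strong subadditivity of quantum entropy, arXiv:2211.13372 (2022).

\bibitem{PVP} M. B. Plenio, S. Virmani and P. Papadopoulos, Operator monotones,
the reduction criterion and the relative entropy, quant-ph/0002075 (2000).

\bibitem{Ru} M. B. Ruskai, Qubit entanglement breaking channels, Rev. Math.
Phys. {\bf 15}, 643 (2003).

\bibitem{SS} G. Smith and J. A. Smolin, Extensive nonadditivity of privacy,
Phys. Rev. Lett. {\bf 103}, 120503 (2009).

\bibitem{SBT} D. Sutter, M. Berta and M. Tomamichel, Multivariate trace
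inequalities, Commun. Math. Phys. {\bf 352}, 37 (2017).

\bibitem{W} M. M. Wilde, Entanglement-of-formation potentials for
feedback-assisted classical communication and randomness distillation,
arXiv:2610.04831 (2026).

\bibitem{Wo} W. K. Wootters, Entanglement of formation of an arbitrary state of
two qubits, Phys. Rev. Lett. {\bf 80}, 2245 (1998).

\bibitem{Wu} P. Wu, Classical communication over quantum channels: does
entanglement help in nature?, arXiv:2610.40585 (2026).

\bibitem{ZW} G. Zhen and X. Wang, Strong additivity of minimum output von
Neumann entropy for all qubit-input channels, arXiv:2612.35180 (2026).

\end{thebibliography}

\end{document}
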